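\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\title[Selfinjective algebras of stable dimension zero]
{An elementary proof that selfinjective algebras of stable dimension zero
are representation-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\umod}{A\text{-}\underline{\mathrm{mod}}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\GL}{\operatorname{GL}}
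\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}

\begin{document}

\begin{abstract}
Yoshiwaki proved that, over an algebraically closed field, a selfinjective
algebra with finitely many syzygy orbits of indecomposable modules is
representation-finite. His proof rests on the second Brauer--Thrall theorem.
We give a direct proof, which uses only basic Auslander--Reiten theory and
Rosenlicht's theorem on rational invariants.
\end{abstract}

\maketitle

\section{Introduction}

The stable dimension of a selfinjective algebra is the dimension, as defined by
Rouquier \cite{R1}, of its stable module category. It provides a lower bound for
Auslander's representation dimension (see \cite{R2}), and it is clearly zero for
a representation-finite algebra. Yoshiwaki \cite{Y} established the converse in
the following form (see Theorem~\ref{main} and Corollary~\ref{zero}).

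\begin{mthm}
Let $k$ be an algebraically closed field and $A$ a finite-dimensional
selfinjective $k$-algebra. Suppose that the non-projective indecomposable
$A$-modules form finitely many $\Omega$-orbits up to isomorphism. Then $A$ is
representation-finite.
\end{mthm}

\begin{cor}
Over an algebraically closed field, every finite-dimensional selfinjective
algebra of stable dimension zero is representation-finite.
\end{cor}

The proof in \cite{Y} reduces the theorem to two results. One is Auslander's
theorem on bounded components. The other is Liu's theorem \cite[3.11]{Liu} that
an algebra with finitely many $\tau$-orbits is representation-finite. Liu's
theorem depends in turn on the second Brauer--Thrall theorem \cite{Ba,Bo}, and so
on covering theory and the multiplicative basis theorem \cite{BGRS}. Chang and
Tang \cite{CT} recently strengthened Liu's theorem by replacing $\tau$-orbits
with Auslander--Reiten components. Their starting point is a representation
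embedding theorem which contains the second Brauer--Thrall theorem.

We prove the Main Theorem without any of these results. There are three steps.
\begin{enumerate}
\item All modules are defined over one finitely generated field. So there are
finitely many in each dimension, and every linear space of morphisms has a
\emph{generic cone}.
\item A rank argument with generic cones shows that $\dim\tau^nX$ grows at most
linearly. Averaging dimensions then gives an additive function on the
non-periodic $\tau$-orbits, if there are any.
\item This function yields a radical morphism between non-periodic modules whose
cone is periodic, which is impossible.
\end{enumerate}
If one allows the second Brauer--Thrall theorem, as the earlier proof does, then
Lemma~\ref{finite} alone is a complete proof (Remark~\ref{BT}). The rest of
Section~\ref{results} takes the place of that theorem.

Several ideas have earlier sources. The passage from $\Omega$-orbits to
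$\tau$-orbits by the Nakayama functor is from \cite{Y}. Finitely generated fields
of definition are used in \cite{CT}, together with field automorphisms, to deal
with countable ground fields. Generic cones are an analogue of Reineke's generic
extensions \cite{Re}, and the rank argument goes back to Flanders \cite{Fl}.
Additive functions were brought to Auslander--Reiten quivers in \cite{HPR}; for
the effect of the growth of modules on the shape of components, see
\cite{We,KZ}. Lemma~\ref{mesh} is a generic form of one step of a ladder in the
sense of \cite{IT,Iy}. The proof of Theorem~\ref{main} ends with Auslander's
familiar argument for finite components.

\section{Stable dimension}

Throughout, $k$ is an algebraically closed field, $A$ is a finite-dimensional
selfinjective $k$-algebra, and modules are finite-dimensional left modules. We do
not need $A$ to be connected. The stable category $\umod$ is a Krull--Schmidt
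triangulated category with shift $\Omega^{-1}$ (see \cite{Ha}). The cone of
$f\colon X\to Y$ is the pushout along $f$ of an injective envelope of $X$. We
represent objects of $\umod$ by modules without projective summands. We write
$\rad(X,Y)\subseteq\uHom(X,Y)$ for the radical of $\umod$, and we put
\[
[X,Y]=\dim_k\uHom(X,Y).
\]

Only the following case of Rouquier's definition is needed.

\begin{definition}
The algebra $A$ has \emph{stable dimension zero} if
$\umod=\add\{\Omega^nM\mid n\in\mathbb Z\}$ for some module $M$.
\end{definition}

Fix a basis $a_1=1,a_2,\dots,a_s$ of $A$. The $A$-module structures on $k^d$ form
a closed subset $\Mod_d$ of the space of $s$-tuples of $d\times d$ matrices. The
orbits of $\GL_d(k)$ on $\Mod_d$ are locally closed, and they are the isomorphism
classes. We use Rosenlicht's theorem in the following form, valid in every
characteristic.

\begin{theorem}[Rosenlicht {\cite[Theorem 2]{Ro}}]\label{Ros}
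If a connected algebraic group over $k$ acts on an irreducible variety without a
dense orbit, then the variety has a non-constant invariant rational function.
\end{theorem}

\section{Main results}\label{results}

We recall what we need from Auslander--Reiten theory (see
\cite[Chapters IV, V and VII]{ARS} and \cite[Chapter I]{Ha}).

\begin{enumerate}
\item[(A1)] The translation $\tau$ is a $k$-linear triangle autoequivalence of
$\umod$. We have $\tau\cong\Omega^2\nu$, where the Nakayama functor $\nu$ is an
autoequivalence of the module category. The Auslander--Reiten formula gives
$[\Omega X,Y]=[Y,\tau X]$.

\item[(A2)] For $X$ indecomposable and non-projective there is an almost split
sequence $0\to\tau X\to EX\oplus P\to X\to0$, where $EX$ has no projective
summand and $P$ is zero or indecomposable projective. Taking direct sums, we get
for every object $X$ a triangle
\[
\tau X\xrightarrow{\ \alpha\ }EX\xrightarrow{\ \beta\ }X\longrightarrow
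\Omega^{-1}\tau X
\]
such that $\rad(Y,X)=\beta\circ\uHom(Y,EX)$ and
$\rad(\tau X,Z)=\uHom(EX,Z)\circ\alpha$ for all $Y$ and $Z$. Also
$E\tau X\cong\tau EX$.

\item[(A3)] For indecomposable objects $X$ and $Y$, let $m(Y,X)$ be the
multiplicity of $Y$ in $EX$. Since $k$ is algebraically closed,
$m(Y,X)=m(\tau X,Y)$.
\end{enumerate}

An indecomposable object $X$ is \emph{periodic} if $\tau^nX\cong X$ for some
$n>0$. Then $\tau^n$ permutes the indecomposable summands of $EX$, so they are
periodic. Conversely, if some indecomposable summand $Y$ of $EX$ is periodic,
then so is $X$, because $\tau X$ is a summand of $EY$ by (A3).

\medskip
\emph{Up to Theorem~\ref{main}, we assume that the indecomposable objects of
$\umod$ form finitely many $\Omega$-orbits.}

\begin{lemma}\label{finite}
In each dimension there are only finitely many isomorphism classes of
$A$-modules.
\end{lemma}

\begin{proof}
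Choose a finitely generated subfield $k_0\subseteq k$ containing the structure
constants of $A$, and let $A_0$ be the $k_0$-span of the $a_i$. Enlarge $k_0$ so
that the indecomposable projectives and one module from each $\Omega$-orbit are
defined over $k_0$, that is, have the form $k\otimes_{k_0}X_0$ for an
$A_0$-module $X_0$. The exact functor $k\otimes_{k_0}-$ preserves projective
covers, since the nilpotent ideal $k\otimes_{k_0}\rad A_0$ lies in $\rad A$. By
duality it preserves injective envelopes. So it commutes with $\Omega^{\pm1}$,
and every $A$-module is defined over $k_0$. Thus every orbit in $\Mod_d$ contains
a point with coordinates in $k_0$.

Suppose that $\Mod_d$ has infinitely many orbits, and let $W$ be a minimal closed
$\GL_d(k)$-stable subset with infinitely many orbits. It is irreducible, since
$\GL_d(k)$ is connected. It has no dense orbit, since the complement of such an
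orbit would contradict minimality. By Theorem~\ref{Ros}, $W$ has a non-constant
invariant rational function $\varphi$. Its domain $U$ is $\GL_d(k)$-stable and is
covered by finitely many open sets on which $\varphi$ is a quotient of two
polynomials. Adjoin the coefficients of these polynomials to $k_0$. As every
orbit has a $k_0$-point, we get $\varphi(U)\subseteq k_0$. But $\varphi(U)$ is
cofinite in $k$, because $\varphi$ is non-constant and $U$ is irreducible. Hence
$k_0=k$. This is absurd, since an algebraically closed field is not finitely
generated.
\end{proof}

\begin{remark}\label{BT}
By the second Brauer--Thrall theorem, a representation-infinite $k$-algebra has
infinitely many indecomposable modules of some dimension. Combined with
Lemma~\ref{finite}, this gives the Main Theorem at once. We make no use of this
remark.
\end{remark}

Let $V$ be a subspace of $\uHom(X,Y)$. Then \emph{the morphisms in some dense
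open subset of $V$ have isomorphic cones}. To see this, lift $V$ linearly to
$\Hom_A(X,Y)$, and split the injective envelope of $X$ as a vector space into
$X\oplus\Omega^{-1}X$. If $a\in A$ acts on it by
$\left(\begin{smallmatrix}a&z(a)\\0&a\end{smallmatrix}\right)$, then $a$ acts on
the pushout along $f$ by
$\left(\begin{smallmatrix}a&fz(a)\\0&a\end{smallmatrix}\right)$. This defines a
morphism of varieties $V\to\Mod_d$. By Lemma~\ref{finite}, the preimages of the
orbits partition $V$ into finitely many locally closed sets. One of them is
dense, and therefore open.

We call the common cone the \emph{generic cone} of $V$. It is unique up to
isomorphism, since $V$ is irreducible.

\begin{lemma}\label{growth}
For every object $M$ we have $\dim_k\tau^nM=O(n)$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
We first show that for all $X$ and $Y$,
\begin{equation}\label{ineq}
[X,Y]\le[X,X]+[Y,Y]+[Y,\Omega^{-1}X].
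\end{equation}
Let $C$ be the generic cone of $\uHom(X,Y)$. Choose $f\colon X\to Y$ which has
cone $C$ and for which $f_*\colon\uHom(\Omega C,X)\to\uHom(\Omega C,Y)$ has the
largest rank $r$ attained on $\uHom(X,Y)$. This is possible because each
condition holds on a dense open set. Take a triangle
\[
\Omega C\xrightarrow{\ u\ }X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }C
\]
and a basis $fu_1,\dots,fu_r$ of the image of $f_*$.

For every $h\colon X\to Y$, the morphism $hu$ lies in this image. Otherwise
\[
(f+th)u_1,\ \dots,\ (f+th)u_r,\ hu
\]
would be linearly independent for $t=0$, and hence for some $t\ne0$. Since
$(f+th)u=thu$, the rank of $(f+th)_*$ would exceed $r$.

It follows that $ghu=0$, so $gh\in\uHom(Y,C)\circ f$. The linear map
$h\mapsto gh$ therefore has rank at most $[Y,C]$, and its kernel is
$f\circ\uEnd(X)$. The triangle gives $[Y,C]\le[Y,Y]+[Y,\Omega^{-1}X]$, and
\eqref{ineq} follows.

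Now put $S=A/\rad A$ and apply \eqref{ineq} to $X=\Omega\tau^nM$ and $Y=S$. By
(A1),
\[
[S,\tau^{n+1}M]\le[M,M]+[S,S]+[S,\tau^nM].
\]
Hence $[S,\tau^nM]=O(n)$. Finally, let $L$ be a module without projective
summands. A non-zero map from a simple module to $L$ does not factor through a
projective, as it would then extend to an embedding of the injective envelope in
$L$. So $[S,L]=\dim_k\soc L$. Embedding $L$ in the injective envelope of its
socle gives $\dim_kL\le[S,L]\dim_kA$, and we apply this to $L=\tau^nM$.
\end{proof}

Write $C(Y,X)$ for the generic cone of $\rad(Y,X)$. By (A1) we have
$C(\tau Y,\tau X)\cong\tau C(Y,X)$.

\begin{lemma}\label{mesh}
If $EX\cong Y\oplus Z$, then $C(Y,X)\cong C(\tau X,Z)$.
\end{lemma}

\begin{proof}
Let $\iota\colon Y\to EX$ be the inclusion and $\pi\colon EX\to Z$ the
projection. For an automorphism $\psi$ of $EX$, the octahedral axiom applied to
the composite of $\psi\iota$ and $\beta$ shows that
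\[
\beta\psi\iota\colon Y\to X\qquad\text{and}\qquad
\pi\psi^{-1}\alpha\colon\tau X\to Z
\]
have isomorphic cones. By (A2), the linear maps $\psi\mapsto\beta\psi\iota$ and
$\psi\mapsto\pi\psi\alpha$ send $\uEnd(EX)$ onto $\rad(Y,X)$ and
$\rad(\tau X,Z)$. The automorphism group of $EX$ is open and dense in
$\uEnd(EX)$, and inversion is a homeomorphism of this group. So each of the two
displayed morphisms has the generic cone for $\psi$ in a dense open set. Choose
$\psi$ in both sets.
\end{proof}

Next we construct a sequence along which Lemma~\ref{mesh} can be iterated.

\begin{proposition}\label{ladder}
Suppose that there are non-periodic indecomposable objects and that they form
finitely many $\tau$-orbits. Then there are non-zero objects $X_0,X_1,\dots$
without periodic summands, and integers $p>0$ and $q$, such that
\[
EX_n\cong X_{n+1}\oplus\tau X_{n-1}\quad(n\ge1),\qquad
X_p\cong\tau^qX_0,\qquad X_{p+1}\cong\tau^qX_1.
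\]
\end{proposition}

\begin{proof}
Let $M_1,\dots,M_l$ represent the non-periodic $\tau$-orbits, and let
$b_{ij}=\sum_{t\in\mathbb Z}m(\tau^tM_j,M_i)$ be the number of indecomposable
summands of $EM_i$ in the orbit of $M_j$. By (A3),
$m(\tau^tM_j,M_i)=m(\tau^{1-t}M_i,M_j)$. Hence $b_{ij}=b_{ji}$, and $b_{ii}$ is
even because $t\neq1-t$. Form the graph on $\{1,\dots,l\}$ with $b_{ij}$ edges
between $i\ne j$ and with $b_{ii}/2$ loops at $i$.

Put $s_i(N)=\sum_{n=1}^N\dim_k\tau^nM_i$. By Lemma~\ref{growth}, replacing $M_i$
by a fixed $\tau$-translate changes $s_i(N)$ by $O(N)$. Adding up dimensions in
the almost split sequences ending at $\tau M_i,\dots,\tau^NM_i$ therefore gives
\[
2s_i(N)=\sum_jb_{ij}s_j(N)+O(N).
\]
On the other hand, $\dim_k\tau^nM_i\to\infty$ by Lemma~\ref{finite}, so
$s_i(N)/N\to\infty$. Thus a limit point $\delta$ of the vectors
$\bigl(s_i(N)/\sum_js_j(N)\bigr)_i$ is a non-zero, non-negative solution of
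\begin{equation}\label{additive}
2\delta_i=\sum_jb_{ij}\delta_j.
\end{equation}
If $\delta$ vanishes at a vertex, it vanishes at its neighbours. So $\delta$ is
positive on some connected component $\Delta$ of the graph, and we restrict to
$\Delta$. The rational solutions of \eqref{additive} are dense among the real
ones, so we may take the $\delta_i$ to be positive integers.

\emph{Case 1: $\Delta$ is a tree.} Colour its vertices black and white so that
neighbours have different colours. Working outwards from one vertex, replace the
$M_i$ by $\tau$-translates so that $M_j$ is a summand of $EM_i$ whenever $i$ is
black and $j$ is a neighbour of $i$. Then $\tau M_i$ is a summand of $EM_j$ by
(A3). Put
\[
X=\bigoplus_{i\text{ black}}M_i^{\delta_i},\qquad
Y=\bigoplus_{j\text{ white}}M_j^{\delta_j}.
\]
By \eqref{additive}, both are non-zero, $EX\cong Y\oplus Y$ and
$EY\cong\tau X\oplus\tau X$. The sequence $X,Y,\tau X,\tau Y,\tau^2X,\dots$ has
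the required properties, with $p=2$ and $q=1$.

\emph{Case 2: $\Delta$ contains a cycle}, possibly a loop or a double edge. Let
$Q$ be its vertex set and put $c_j=\sum_{i\in Q}b_{ij}$. Then $c_j\ge2$ for
$j\in Q$, while summing \eqref{additive} over $Q$ gives
$\sum_{j\in Q}2\delta_j=\sum_{j\in\Delta}c_j\delta_j$. So $c_j=2$ on $Q$ and
$c_j=0$ elsewhere. Hence $Q$ contains every vertex of $\Delta$, and $EX$ has
exactly two indecomposable summands for each $X$ in the orbits belonging to
$\Delta$.

Choose such an object $X_0$ and an indecomposable summand $X_1$ of $EX_0$. If
$X_n$ is a summand of $EX_{n-1}$, then $\tau X_{n-1}$ is a summand of $EX_n$ by
(A3), and we let $X_{n+1}$ be the other summand. Up to $\tau$, there are only
finitely many pairs consisting of an indecomposable $X$ in these orbits and an
indecomposable summand of $EX$. So two of the pairs $(X_n,X_{n+1})$ differ by a
power of $\tau$. Start the sequence at the earlier one.
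\end{proof}

\begin{theorem}\label{main}
If the indecomposable objects of $\umod$ form finitely many $\Omega$-orbits, then
$A$ is representation-finite.
\end{theorem}

\begin{proof}
Let $M$ be an indecomposable object. The equivalence $\nu$ preserves length, so
Lemma~\ref{finite} gives $\nu^nM\cong M$ for some $n>0$. Then
$\tau^nM\cong\Omega^{2n}M$, and the $\Omega$-orbit of $M$ meets at most $2n$
orbits of $\tau$. Hence there are only finitely many $\tau$-orbits, and in
particular only finitely many periodic indecomposable objects. Let $T$ be their
direct sum. It remains to show that every indecomposable object is periodic.

Suppose not. Take $X_n$, $p$ and $q$ from Proposition~\ref{ladder}, and put
\[
U_n=C(X_{n+1},X_n),\qquad V_n=C(\tau X_n,X_{n+1}).
\]
Applying Lemma~\ref{mesh} to $EX_n\cong X_{n+1}\oplus\tau X_{n-1}$, with the
summands in each of the two orders, gives $U_n\cong\tau U_{n-1}$ and
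$V_{n-1}\cong V_n$. Therefore
\[
\tau^pU_0\cong U_p\cong\tau^qU_0,\qquad V_0\cong V_p\cong\tau^qV_0.
\]
One of $p-q$ and $q$ is non-zero, so $U_0$ or $V_0$ lies in $\add T$. In either
case we have a triangle
\[
Y\xrightarrow{\ f\ }X\xrightarrow{\ g\ }C\longrightarrow\Omega^{-1}Y
\]
in which $f$ is radical, $X\ne0$ has no periodic summand, and $C\in\add T$. Here
$g\ne0$, since $f$ is not a split epimorphism.

Every morphism from $X$ to an object of $\add T$ is radical, and $\add T$ is
closed under $E$. By (A2), $g$ therefore factors through the chain of radical
morphisms $E^nC\to\dots\to EC\to C$ in $\add T$, for every $n$. The radical of
the finite-dimensional algebra $\uEnd(T)$ is nilpotent, so this chain has zero
composite for large $n$. Thus $g=0$, a contradiction.
\end{proof}

\begin{corollary}\label{zero}
A finite-dimensional selfinjective $k$-algebra of stable dimension zero is
representation-finite.
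\end{corollary}

\begin{proof}
If $\umod=\add\{\Omega^nM\mid n\in\mathbb Z\}$, then every $\Omega$-orbit of
indecomposable objects contains one of the finitely many indecomposable summands
of $M$. So Theorem~\ref{main} applies.
\end{proof}

\end{document}
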